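\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Hodge line bundles of families of threefolds]{The Hodge line bundle of a family of threefolds need not be semi-ample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the determinant of $f_*\omega_{X/Y}$ is not semi-ample in general for stable families of canonically polarized manifolds of dimension $n\geq 3$. It can have Kodaira dimension $-\infty$, and it can be big with a section ring which is not finitely generated. The bound on $n$ is optimal.
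\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a complex projective manifold and let $f:X\to Y$ be a \emph{stable family} of relative dimension $n$. This means that $f$ is flat and projective, its fibers are semi-log canonical, and $K_{X/Y}$ is $\bQ$-Cartier and $f$-ample. Assume that the general fiber is smooth. By the semi-positivity theorem of Fujita and Kawamata \cite{Fuj,Kaw}, the \emph{Hodge line bundle}
\[
\lambda_f:=\det f_*\omega_{X/Y}
\]
is nef. The problem we consider is whether it is semi-ample. A positive answer would provide the moduli spaces of canonically polarized manifolds with projective models built from holomorphic $n$-forms alone, in the way the Satake compactification is built for curves.

The answer is positive in several cases. For $n=1$ this is classical, cf.\ \cite[V.2]{FC}. Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} have proved that the Griffiths bundle $\bigotimes_p\det F^p$ of a polarized integral variation of Hodge structure with unipotent local monodromy is semi-ample. In weight two this bundle is $(\det F^2)^{\otimes 2}$ up to torsion, which settles the case $n=2$. They also prove the analogous statement for the Hodge bundle of Calabi--Yau fibrations of any dimension. If $Y$ is a curve, then $\lambda_f$ is either ample or torsion by \cite{Del}, even though the vector bundle $f_*\omega_{X/Y}$ need not be semi-ample, as Catanese and Dettweiler showed in answer to a question of Fujita \cite{CD}.

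We prove that \emph{the answer is negative for every $n\geq 3$}.

\begin{theorem}\label{main}
Let $n\geq 3$ and $g\geq 2$. There exist a projective manifold $Y$ of dimension $3g-3$ and a stable family $f:X\to Y$ of relative dimension $n$, with smooth general fiber, such that $\lambda_f$ is not numerically equivalent to a semi-ample line bundle. Moreover:
\begin{enumerate}
\item[(a)] If $g=2$, then no positive multiple of $\lambda_f$ is numerically equivalent to an effective divisor. In particular $\kappa(Y,\lambda_f)=-\infty$.
\item[(b)] If $g\geq 19$, then $\lambda_f$ is big, and the ring $\bigoplus_{m\geq0}H^0(Y,\lambda_f^{\otimes m})$ is not finitely generated.
\end{enumerate}
\end{theorem}

The bundle $\lambda_f$ commutes with base change \cite{KK}, so it comes from a line bundle $\lambda$ on the moduli stack of stable varieties \cite{Kol23}.

\begin{corollary}
For every $n\geq3$, the moduli space of stable varieties of dimension $n$ has an irreducible component whose general member is smooth and on which $\lambda$ is not semi-ample.
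\end{corollary}

Let us describe the proof and its relation to earlier work. The general fiber of $f$ is a quotient $(C\times Z)/G$, where $G=\bZ/5$ acts freely on a varying curve $C$, and $Z$ is a fixed manifold whose canonical forms all transform by one and the same character. The effect of $Z$ is to single out one eigenspace $E_1$ of $H^0(C,K_C)$ and to discard its Galois conjugates. This is a geometric form of van Geemen's half twist \cite{vG}.

If $C/G$ has genus two, then $E_1$ is a line bundle, and it is flat along the leaves of a foliation of codimension one. A section of a power of $E_1$ forces the whole eigenspace of $H^1(C,\bC)$ to be either reducible, or trivial along algebraic leaves. Both alternatives are excluded by the integral structure of $H^1(C)$, the second one because a Galois conjugate eigenspace defines a different foliation. Higher genus is handled by restriction to the boundary.

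The model for this behaviour is well known. The two tautological line bundles of a Hilbert modular surface are nef of Kodaira dimension $-\infty$, cf.\ \cite{Bru}, and for this kind of reason the deepest Hodge piece of an abstract variation can fail to be semi-ample, cf.\ \cite{BFMT}. Our computation with closed forms is standard in the theory of transversely projective foliations \cite{Bru,LPT,Tou}. The \'etale cyclic covers of curves of genus two were studied in \cite{AP}, and a nef line bundle of a different nature on $\overline{\cM}_{g,1}$ was shown not to be semi-ample in \cite{Kee}. To our knowledge, what is new here is that the phenomenon occurs for the full space of canonical forms of a family of canonically polarized manifolds.

The paper is organized as follows. Section 2 recalls the Hodge theory of cyclic covers of curves. Section 3 contains the study of the foliation in genus two, as well as an infinitesimal Torelli statement. Theorem \ref{main} is proved in Section 4. In Section 5 we treat cyclic covers of arbitrary degree $\ell$, and we show that $\det E_1$ is semi-ample exactly for $\ell=2,3,4,6$.

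\section{Hodge bundles of cyclic covers: notation and known results}

\subsection{Families of cyclic covers}
Fix $g\geq2$ and $\ell\geq 2$. Let $G=\bZ/\ell$, and let $\chi$ be a faithful character of $G$. The stable curves of genus $\ell(g-1)+1$ with an action of $G$ form a proper Deligne--Mumford stack, finite over $\overline{\cM}_{\ell(g-1)+1}$. Let $\cR_{g,\ell}$ be the open substack where the curve is smooth and the action is free, and let $\overline{\cR}_{g,\ell}$ be its closure. The stack $\cR_{g,\ell}$ is \'etale over $\cM_g$. It is irreducible, because the symplectic group acts transitively on the elements of order $\ell$ of $(\bZ/\ell)^{2g}$.

By a \emph{family of type $(g,\ell)$} we mean the stable $G$-curve $\pi:C\to Y$ defined by a surjective, generically finite morphism $Y\to\overline{\cR}_{g,\ell}$. Here $Y$ is a projective manifold, and we require $\pi$ to be smooth over the complement $Y^0$ of a simple normal crossing divisor $\Delta$. Such families exist, since a proper Deligne--Mumford stack has a finite cover by a scheme.

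By an \emph{alteration} we mean a surjective, generically finite morphism $Y'\to Y$ from a projective manifold. We always choose it so that the induced family is again of type $(g,\ell)$, and we allow $\Delta$ to be enlarged in the process.

\subsection{The eigenbundles}
Let $\pi:C\to Y$ be of type $(g,\ell)$. For $j$ prime to $\ell$, we denote by $\bV_j$ the $\chi^j$-eigenspace of the local system $R^1\pi_*\bC$ on $Y^0$. Its local monodromies are unipotent. Its canonical extension is a vector bundle $\cV_j$ on $Y$ with a flat logarithmic connection
\[
\nabla:\cV_j\to\Omega^1_Y(\log\Delta)\otimes\cV_j .
\]
Let $E_j$ be the $\chi^j$-eigenspace of $\pi_*\omega_{C/Y}$. It is nef, being a direct summand of a nef bundle, and we have an exact sequence
\begin{equation}\label{hodge}
0\to E_j\to\cV_j\to E_{-j}^*\to0 .
\end{equation}

Let $y\in Y^0$ and $D=C_y/G$. There is a line bundle $\eta$ of order $\ell$ on $D$ such that
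\[
(E_j)_y=H^0(D,K_D\otimes\eta^j).
\]
Thus $E_j$ has rank $g-1$. The connection and \eqref{hodge} give a linear map
\[
\theta_j:E_j\otimes E_{-j}\to\Omega^1_Y(\log\Delta).
\]
At a general point $y$ the cotangent space of $Y$ is $H^0(D,2K_D)$. By Griffiths' description of the differential of the period map \cite{Gri}, the map $\theta_j$ is then, up to a non-zero constant, the multiplication
\begin{equation}\label{mult}
H^0(D,K_D\otimes\eta^j)\otimes H^0(D,K_D\otimes\eta^{-j})\to H^0(D,2K_D).
\end{equation}

We will use the following two results from Hodge theory.

\begin{theorem}[{\cite[4.2.6 and 4.2.8]{Del}}]\label{deligne}
Let $\bV$ be the complex local system underlying a polarizable integral variation of Hodge structure on a smooth quasi-projective variety. Then $\bV$ is semisimple, and the determinant of any local subsystem of $\bV$ has finite monodromy.
\end{theorem}

\begin{theorem}[{\cite{Del}, \cite{Tim}}]\label{closed}
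Let $\Delta$ be a simple normal crossing divisor on a projective manifold $Y$, and let $P$ be a unitary flat line bundle on $Y$. Every section of $\Omega^1_Y(\log\Delta)\otimes P$ is closed for the flat connection of $P$.
\end{theorem}

Bigness will be obtained from the next criterion.

\begin{lemma}\label{big}
If the map \eqref{mult} is surjective for $j=1$ at a general point of $Y$, then $\det E_1$ is big.
\end{lemma}

\begin{proof}
The $L^2$ metric on $\pi_*\omega_{C/Y}$ extends across $\Delta$ as a positively curved singular Hermitian metric \cite[Thm 3.3.5]{PT}. The same holds for the orthogonal direct summand $E_1$. Hence the curvature of the induced metric on $\det E_1$ is a closed positive current $T$ on $Y$, cf.\ \cite[\S2.2]{CP}.

On $Y^0$ this current is smooth. By Griffiths' curvature formula, its value on a tangent vector $v$ is a positive multiple of $\|\theta_1(v)\|^2$. Our hypothesis says that $v\mapsto\theta_1(v)$ is injective at a general point, so the integral of $T^{\dim Y}$ over $Y^0$ is positive. The volume of a pseudo-effective line bundle is bounded from below by the integral of the top power of the absolutely continuous part of any positive current in its first Chern class \cite{Bou}. The lemma follows.
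\end{proof}

\section{Auxiliary results}

In this section and in the next one we take $\ell=5$.

\subsection{The foliation in genus two}
Let $\pi:C\to Y$ be a family of type $(2,5)$. Each $E_j$ is a line bundle, and \eqref{mult} is non-zero. So the image of $\theta_j$ is generically a line $\Theta_j\subset\Omega_Y^1$.

\begin{lemma}\label{distinct}
The lines $\Theta_1$ and $\Theta_2$ are distinct at a general point of $Y$.
\end{lemma}

\begin{proof}
We write divisor classes on $D$ additively. Let $\iota$ be the hyperelliptic involution, and let $A_j$ be the unique divisor in $|K_D+j\eta|$. Then $A_{-j}=\iota A_j$, so $\Theta_j$ is spanned by the quadratic differential with divisor $A_j+\iota A_j$.

Write $A_1=p+q$. If $\Theta_j=\Theta_1$, then $A_j$ and $A_1$ have the same image in $D/\iota$, so
\begin{equation}\label{four}
A_j\in\{p+q,\ \iota p+\iota q,\ p+\iota q,\ \iota p+q\}.
\end{equation}
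If $j\neq\pm1$, the first two possibilities are excluded. After exchanging $p$ and $q$ we may assume that $A_j=p+\iota q$, that is, $j\eta\sim p-q$. Since $\eta\sim p+q-K_D$, we get
\begin{equation}\label{halves}
(1+j)\eta\sim 2p-K_D,\qquad (1-j)\eta\sim 2q-K_D .
\end{equation}
For $j=2$ the second relation gives $2q=A_{-1}=\iota p+\iota q$. Then $p=q=\iota q$, so $\eta$ is trivial. This is a contradiction.
\end{proof}

The local system $\bV_j$ carries a flat Hermitian form of signature $(1,1)$, for which $E_j$ is a positive line. Its period map therefore takes values in a disc. Bounded holomorphic functions on a connected smooth quasi-projective variety are constant, and we obtain the following principle.
\begin{equation}\label{liouville}
\parbox{0.85\textwidth}{\emph{If $S\to Y^0$ is a morphism from a smooth quasi-projective variety and the pull-back of $\bV_j$ has finite monodromy, then the pull-back of $\theta_j$ to $\Omega^1_S$ vanishes.}}
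\end{equation}

\begin{lemma}\label{irr}
The restriction of $\bV_1$ to any non-empty Zariski open subset of $Y^0$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise it is a sum of two local systems of rank one with finite monodromy, by Theorem \ref{deligne}. Then \eqref{liouville} gives $\theta_1=0$, which is false.
\end{proof}

Since $\iota^*\eta\simeq\eta^{-1}$, the involution $\iota$ lifts to the covering curve. A lift which fixes a point above a Weierstrass point is an involution, because its square is a deck transformation with a fixed point. After an alteration, such a lift $\tilde\iota$ is defined over $Y^0$. It conjugates each element of $G$ to its inverse, so it exchanges $\bV_1$ and $\bV_{-1}$. The formula
\[
\langle a,b\rangle:=\int_{C_y}a\cup\tilde\iota^*b
\]
thus defines a flat, non-degenerate, alternating form on $\bV_1$. Being flat, it extends holomorphically to $\cV_1$. For the rest of this subsection we assume that this alteration has been made.

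Let $P$ be a unitary flat line bundle on $Y$; we denote all the flat connections by $\nabla$. To a non-zero rational section $e$ of $E_1\otimes P$ we attach the form
\[
\omega_e:=\langle e,\nabla e\rangle .
\]
Up to sign it equals $\theta_1(e\otimes\tilde\iota^*e)$. It is therefore a non-zero rational $1$-form with values in $P^{2}$, which spans $\Theta_1$ at a general point. We have $\omega_{ue}=u^2\omega_e$ for any rational function $u$.

\begin{lemma}\label{frame}
Assume that $\omega=\omega_e$ is closed. Then there exist rational sections $e'$ of $\cV_1\otimes P^{-1}$ and $\varphi$ of $P^{-4}$ such that
\begin{equation}\label{system}
\langle e,e'\rangle=1,\qquad \nabla e=\omega\otimes e',\qquad \nabla e'=\varphi\,\omega\otimes e,\qquad \nabla\varphi\wedge\omega=0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a rational section $e_1$ of $\cV_1\otimes P^{-1}$ with $\langle e,e_1\rangle=1$. Then
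\[
\nabla e=a\otimes e+\omega\otimes e_1
\]
for some rational $1$-form $a$. Since $\nabla^2=0$, we have
\[
0=\nabla\omega=\langle\nabla e,\nabla e\rangle=2a\wedge\omega .
\]
So $a=u\omega$ for a rational section $u$ of $P^{-2}$. The section $e':=e_1+ue$ satisfies the first two equations.

Differentiating $\langle e,e'\rangle=1$ gives $\langle e,\nabla e'\rangle=0$. Hence $\nabla e'=\beta\otimes e$, where $\beta$ is a rational $1$-form with values in $P^{-2}$. The equality $\nabla^2e=0$ reads $\omega\wedge\beta=0$, so that $\beta=\varphi\omega$. The equality $\nabla^2e'=0$ then reads $\nabla\beta=0$, which is the last equation.
\end{proof}

The next statement is the main step of the proof.

\begin{proposition}\label{noform}
There is no non-zero closed rational $1$-form on $Y$ which spans $\Theta_1$ at a general point.
\end{proposition}

\begin{proof}
Let $\alpha$ be such a form. Take $P=\cO_Y$, and let $e$ be a non-zero rational section of $E_1$. The ratio $\alpha/\omega_e$ is a rational function, and it becomes a square after an alteration. By rescaling $e$ we may thus assume that $\omega_e=\alpha$. Lemma \ref{frame} provides a section $e'$ and a rational function $\varphi$.

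Suppose first that $\varphi$ is a constant, say $\varphi=c^2$. By \eqref{system},
\[
\nabla(e'+ce)=c\,\alpha\otimes(e'+ce).
\]
So $e'+ce$ spans a flat line subbundle of $\cV_1$ on a Zariski open set. This contradicts Lemma \ref{irr}.

Suppose now that $\varphi$ is not constant. Then $d\varphi\wedge\alpha=0$ shows that $d\varphi$ spans $\Theta_1$. Let $U\subset Y^0$ be a non-empty Zariski open set on which $\alpha$ is regular, $\varphi$ is a submersion, and $(e,e')$ is a frame of $\cV_1$. Let $S$ be a connected component of a fiber of $\varphi|_U$. The form $\alpha$ restricts to zero on $S$, so the frame $(e,e')$ is flat along $S$. Thus $\bV_1|_S$ has trivial monodromy.

Let $\zeta$ be a primitive fifth root of unity. The automorphism $\zeta\mapsto\zeta^2$ acts on $R^1\pi_*\bQ\otimes\bQ(\zeta)$. It commutes with the monodromy, and it maps the $\chi$-eigenspace onto the $\chi^2$-eigenspace. Hence $\bV_2|_S$ has trivial monodromy as well, and by \eqref{liouville} the form $\theta_2$ restricts to zero on $S$. As $S$ is arbitrary, $d\varphi$ also spans $\Theta_2$. This contradicts Lemma \ref{distinct}.
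\end{proof}

\subsection{A multiplication map}
Statements like the following one are familiar in the study of Prym maps, cf.\ \cite{LO}. We include a proof by the method of Green and Lazarsfeld \cite{GL}, without trying to optimize the bound on $g$.

\begin{lemma}\label{torelli}
Let $D$ be a general curve of genus $g\geq19$, and let $\eta$ be a line bundle of order $5$ on $D$. Then the multiplication map
\[
H^0(D,K_D\otimes\eta)\otimes H^0(D,K_D\otimes\eta^{-1})\to H^0(D,2K_D)
\]
is surjective.
\end{lemma}

\begin{proof}
By Brill--Noether theory, $D$ has gonality $\lfloor (g+3)/2\rfloor\geq 11$ and Clifford index $\lfloor (g-1)/2\rfloor>2$.

Suppose that a non-zero class $\xi\in H^1(D,T_D)=H^0(D,2K_D)^*$ vanishes on the image. It defines a non-split extension
\[
0\to\eta\to F\to K_D\otimes\eta\to0
\]
whose coboundary map is zero. So $h^0(F)=g-1$.

By Nagata's theorem \cite{Nag}, the bundle $F$ has a line subbundle $M$ with
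\[
\deg M\geq\frac{\deg F-g}{2}=\frac{g-2}{2}>0 .
\]
The map $M\to K_D\otimes\eta$ is non-zero because $\deg\eta=0$. It is not an isomorphism because the extension does not split. Hence $M=K_D\otimes\eta(-A)$ and $F/M=\eta(A)$, where $A$ is an effective divisor whose degree $a$ satisfies $1\leq a\leq(3g-2)/2$. By Riemann--Roch,
\[
g-1\leq h^0(M)+h^0(F/M)=g-1-a+h^0(\eta^{-1}(A))+h^0(\eta(A)).
\]
Therefore one of the two bundles $N=\eta^{\pm1}(A)$ satisfies $2h^0(N)\geq a\geq 1$. There are three cases.

If $h^1(N)\leq1$, then $h^0(N)\leq a-g+2$. This gives $a\geq2g-4$, contradicting $a\leq(3g-2)/2$.

If $h^0(N)\geq2$ and $h^1(N)\geq2$, then the Clifford index of $D$ is at most $a-2h^0(N)+2\leq2$, a contradiction.

If $h^0(N)=1$, then $a\leq2$, and $N=\cO_D(A')$ for an effective divisor $A'\neq A$. The distinct divisors $5A$ and $5A'$ are linearly equivalent. So $D$ has gonality at most $10$, again a contradiction.
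\end{proof}

\section{Proof of the main theorem}

We first establish the assertions of Theorem \ref{main} for the line bundle $\det E_1$. We then construct a stable family whose Hodge line bundle is a positive multiple of it.

\subsection{The genus is equal to two}

\begin{theorem}\label{genus2}
For a family of type $(2,5)$, no positive multiple of $E_1$ is numerically equivalent to an effective divisor.
\end{theorem}

\begin{proof}
Assume the contrary; this assumption is preserved by alterations. A numerically trivial line bundle has a multiple in $\mathrm{Pic}^0(Y)$, and this group is divisible. So there exist a unitary flat line bundle $P$ and an integer $k>0$ such that $(E_1\otimes P)^{\otimes k}$ has a non-zero section.

After an alteration, this section is the $k$-th power of a section
\[
e\in H^0(Y,E_1\otimes P),
\]
and the form $\langle\ ,\ \rangle$ is defined. Since $e$ is holomorphic and $\nabla$ is logarithmic,
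\[
\omega:=\omega_e\in H^0\big(Y,\Omega_Y^1(\log\Delta)\otimes P^{2}\big).
\]
By Theorem \ref{closed} the form $\omega$ is closed. Let $e'$ and $\varphi$ be as in Lemma \ref{frame}.

\smallskip
\emph{Case 1: $\varphi=0$.} Then $\nabla e'=0$, so $e'$ spans a flat line subbundle of $\cV_1$ on a Zariski open set. This contradicts Lemma \ref{irr}.

\smallskip
\emph{Case 2: $\varphi\neq0$ and $\nabla\varphi=0$.} Then $P^4$ has trivial monodromy on a Zariski open set, hence on $Y$. On a finite \'etale cover of $Y$ the flat bundle $P$ becomes trivial, and $\omega$ becomes an ordinary closed rational form spanning $\Theta_1$. This contradicts Proposition \ref{noform}.

\smallskip
\emph{Case 3: $\nabla\varphi\neq0$.} Then $\alpha:=\nabla\varphi/\varphi$ is a non-zero rational $1$-form, and it is closed because $P$ is flat. By \eqref{system} it spans $\Theta_1$. This again contradicts Proposition \ref{noform}.
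\end{proof}

\subsection{The genus is arbitrary}

\begin{theorem}\label{genusg}
For a family of type $(g,5)$ with $g\geq2$, the nef line bundle $\det E_1$ is not numerically equivalent to a semi-ample line bundle. If $g\geq19$, then it is big and its section ring is not finitely generated.
\end{theorem}

\begin{proof}
For $g=2$ we apply Theorem \ref{genus2}. Let $g\geq3$, let $\pi:C\to Y$ be the given family, and let $\pi':C'\to T$ be a family of type $(2,5)$, with eigenbundle $E_1'$.

After an alteration of $T$, the generic fiber of $\pi'$ has a rational point, and we mark the five points of its orbit. After a further alteration, this pointed curve extends to a stable $5$-pointed curve $C^+\to T$. By uniqueness of stable models, $G$ acts on $C^+$ and permutes the markings. The curve $C'$ is obtained from $C^+$ by contracting unstable rational components, so the two families have the same Hodge bundle.

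Fix a smooth pointed curve $(B,o)$ of genus $g-2$, and glue a copy of it to each of the five marked points. We get a stable $G$-curve $\pi'':C''\to T$ of genus $5g-4$, where $G$ permutes the copies of $B$. We have
\[
\pi''_*\omega_{C''/T}\simeq\pi'_*\omega_{C'/T}\oplus\big(H^0(B,K_B)\otimes\bC[G]\otimes\cO_T\big).
\]
Hence the $\chi$-eigenbundle of $\pi''$ has determinant $E_1'$.

A general fiber of $\pi''$ is a connected \'etale $G$-cover of a stable curve $D\cup B$ of genus $g$. Such a cover deforms along any smoothing of $D\cup B$. So $\pi''$ defines a morphism $T\to\overline{\cR}_{g,5}$. After one more alteration this morphism lifts to $t:T\to Y$, and then
\[
t^*\det E_1\simeq E_1' .
\]
If $\det E_1$ were numerically equivalent to a semi-ample line bundle, the same would be true of $E'_1$. This is excluded by Theorem \ref{genus2}.

If $g\geq19$, then $\det E_1$ is big by Lemmas \ref{big} and \ref{torelli}. A nef and big line bundle on a projective manifold has a finitely generated section ring if and only if it is semi-ample \cite[Thm 2.3.15]{Laz}. This gives the last assertion.
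\end{proof}

\subsection{From curves to varieties of dimension $n$}

\begin{lemma}\label{Z}
For every $n\geq3$ there is a projective manifold $Z$ of dimension $n-1$, with ample canonical bundle and a faithful action of $G$, such that $H^0(Z,K_Z)$ is non-zero and $G$ acts on it through the character $\chi^{-1}$.
\end{lemma}

\begin{proof}
Consider the surface
\[
Z_0=\{w^2=z^5+x^{10}+y^{10}\}\subset\bP(1,1,2,5),
\]
where $x,y,z,w$ have weights $1,1,2,5$. It is quasi-smooth and avoids the two singular points of the ambient space, so it is smooth. By adjunction $K_{Z_0}=\cO(1)$ is ample.

Let $F$ be the equation of $Z_0$, and let $\Omega$ be the contraction of $dx\wedge dy\wedge dz\wedge dw$ with the weighted Euler vector field. A basis of $H^0(Z_0,K_{Z_0})$ is given by the residues of $x\,\Omega/F$ and $y\,\Omega/F$. The automorphism $z\mapsto\zeta z$ has order five, and it multiplies both forms by $\zeta$. Identifying $G$ suitably with the group that it generates, we obtain the case $n=3$.

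For $n>3$ we take the product of $Z_0$ with $n-3$ curves of genus two, on which $G$ acts trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi:C\to Y$ be a family of type $(g,5)$, and let $Z$ be as in Lemma \ref{Z}. We set
\[
X:=(C\times Z)/G,
\]
where $G$ acts diagonally. Let $q:C\times Z\to X$ be the quotient map and $f:X\to Y$ the induced morphism. The general fiber of $f$ is an \'etale quotient of $C_y\times Z$, so it is smooth of dimension $n$.

We check that $f$ is a stable family. The fixed locus of $G$ in the smooth locus of $\pi$ is smooth over $Y$. It misses the general fiber, so it is empty. Thus $G$ can only fix nodes of the fibers $C_y$. As it acts non-trivially on $Z$, its action on each $C_y\times Z$ is free outside a subset of codimension at least two.

The sheaf $\cO_X$ is a direct summand of $q_*\cO_{C\times Z}$. So $f$ is flat, and its fibers are the quotients $(C_y\times Z)/G$. These are Cohen--Macaulay, and nodal in codimension one. The maps $C_y\times Z\to X_y$ are finite and \'etale in codimension one, and $C_y\times Z$ is semi-log canonical. Hence $X_y$ is semi-log canonical, by \cite[Cor.\ 2.43]{Kol13} applied to the normalizations. Finally, $K_{X/Y}$ pulls back to the relatively ample line bundle $\omega_{C/Y}\boxtimes K_Z$, so it is $\bQ$-Cartier and $f$-ample.

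Since $q$ is \'etale in codimension one, $\omega_{X/Y}$ is the invariant part of $q_*(\omega_{C/Y}\boxtimes K_Z)$. Consequently
\begin{equation}\label{image}
f_*\omega_{X/Y}=\big(\pi_*\omega_{C/Y}\otimes H^0(Z,K_Z)\big)^G\simeq E_1^{\oplus p},
\end{equation}
where $p=h^0(Z,K_Z)>0$. Therefore $\lambda_f\simeq(\det E_1)^{\otimes p}$, and we conclude by Theorems \ref{genus2} and \ref{genusg}.
\end{proof}

\section{Complements and remarks}

The number five can be replaced by almost any other degree.

\begin{theorem}\label{level}
Let $\pi:C\to Y$ be a family of type $(g,\ell)$, with $g\geq2$ and $\ell\geq2$.
\begin{enumerate}
\item[(i)] If $\ell\in\{2,3,4,6\}$, then $\det E_1$ is semi-ample.
\item[(ii)] For any other $\ell$, the bundle $\det E_1$ is not numerically equivalent to a semi-ample line bundle. If moreover $g=2$, then none of its positive multiples is numerically equivalent to an effective divisor.
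\end{enumerate}
\end{theorem}

\begin{proof}
(i) The only faithful characters of $G$ are $\chi^{\pm1}$. So $\bV_1+\bV_{-1}$ is defined over $\bQ$, and up to isogeny it corresponds to a semi-abelian scheme over $Y$. The determinant of the Hodge bundle of a semi-abelian scheme over a normal projective base, with abelian generic fiber, is semi-ample \cite[V.2]{FC}. Thus $\det E_1\otimes\det E_{-1}$ is semi-ample. By \eqref{hodge} we have
\[
\det E_1\otimes(\det E_{-1})^{-1}\simeq\det\cV_1 .
\]
The right-hand side is flat on $Y$ because the residues of $\nabla$ are nilpotent, and it is torsion by Theorem \ref{deligne}. This proves (i).

(ii) In the proofs of Theorem \ref{genus2} and of the first assertion of Theorem \ref{genusg}, the value of $\ell$ only matters through Lemma \ref{distinct}. It is therefore enough to find, for $g=2$, an integer $j$ prime to $\ell$ such that $\Theta_j\neq\Theta_1$. Suppose that there is none.

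The divisors $A_j$ are pairwise distinct, so \eqref{four} shows that $(\bZ/\ell)^*$ has at most four elements. Hence $\ell\in\{5,8,10,12\}$, and the case $\ell=5$ is Lemma \ref{distinct}.

For $\ell=8$ we take $j=3$, and for $\ell=12$ we take $j=5$. By \eqref{halves}, the class $\varepsilon=2p-K_D$ has order two. But for a class $\varepsilon$ of order two, the unique divisor in $|K_D+\varepsilon|$ is a sum of two distinct Weierstrass points. This is a contradiction.

For $\ell=10$ we take $j=3$. By \eqref{halves}, the class $-2\eta$ has the form $2q-K_D$. Since $\cR_{2,10}$ is irreducible, this holds on a general curve $D$ for every $\eta$ of order $10$. So each of the $624$ classes of order five has the form $2q-K_D$, and we obtain $624$ distinct points $q$ with $10q\in|5K_D|$. They are ramification points of this linear series, which has degree $10$ and dimension $8$. By the Pl\"ucker formula there are at most $9\cdot10+9\cdot8=162$ such points, a contradiction.
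\end{proof}

\begin{remark}
Theorem \ref{main} can also be stated for fiber spaces between projective manifolds. The variety $C$ has toroidal singularities, so $X$ has rational singularities, and passing to a resolution of $X$ does not change $f_*\omega_{X/Y}$. For $g=2$, formula \eqref{image} gives
\[
H^0\big(Y,\mathrm{Sym}^m f_*\omega_{X/Y}\big)=0\qquad\text{for all } m>0,
\]
and this remains true after any alteration of $Y$. In contrast with the examples of \cite{CD}, the bundle $f_*\omega_{X/Y}$ has no flat direct summand, since it is a sum of copies of a line bundle which is not numerically trivial.
\end{remark}

\begin{remark}
Our families have singular fibers. We do not know whether $\lambda_f$ is semi-ample when $Y$ is projective and all the fibers of $f$ are smooth.
\end{remark}

\end{document}
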